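\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Exp}{\mathbb E}
\newcommand{\bW}{\mathbb W}
\newcommand{\bB}{\mathbb B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm d}
\newcommand{\re}{\mathrm e}
\newcommand{\rhoH}{\rho_{\mathrm H}}
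\newcommand{\tod}{\xrightarrow[n\to\infty]{\mathrm{dist.}}}
\newcommand{\toL}{\xrightarrow[n\to\infty]{L^2}}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\tr}{tr}

\title[Intrinsic volumes of convex hulls of multiple random walks]{Fluctuations for intrinsic volumes and diameter of convex hulls of multiple random walks in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the convex hull of finitely many independent random walks in $\R^d$ with finite second moments and arbitrary drifts. We obtain the joint limit law of its diameter and all its intrinsic volumes, with convergence of means and covariances. The limits are explicit functionals of Brownian motion, built from the faces of the polytope spanned by the drifts. For non-singular covariances, a combinatorial condition on these faces is necessary and sufficient for a Gaussian limit. Cygan, Kralj, Sandri\'c, \v Sebek, Wade and Wong treated the planar perimeter and diameter, with approximation error $o(\sqrt n)$. In $L^1$, and under the same moment assumption, we reduce the error to $O(\log n)$ for the perimeter, which is optimal, and to $O(1)$ for the diameter. The distributional limits extend to dependent walks and to stable domains of attraction.
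\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Convex hulls of random walks in $\R^d$}

Let $\cH_n$ be the convex hull of the first $n$ steps of $N$ independent random walks in $\R^d$. Write $D_n$ for its diameter and $V_1(\cH_n),\ldots,V_d(\cH_n)$ for its intrinsic volumes. Thus $V_d$ is volume, $2V_{d-1}$ is surface area, and $V_1$ is proportional to mean width. By the law of large numbers, $n^{-1}\cH_n$ converges to the polytope $\cC$ spanned by the origin and the drifts. This paper describes the fluctuations about that limit, for every $d$, every $N$ and every configuration of drifts.

Set $m:=\dim\cC$ and $q_j:=\max(1,j-m)$. Our main result (Theorem~\ref{thm:main}) states that, jointly for $1\le j\le d$,
\begin{equation}\label{eq:intro-limit}
Y_{n,j}:=\frac{V_j(\cH_n)-n^jV_j(\cC)}{n^{j-q_j/2}}\tod\Lambda_j(B),
\end{equation}
where $B$ is an $N$-tuple of Brownian motions and $\Lambda_j$ is an explicit functional. For $j\le m+1$, and for the diameter (Theorem~\ref{thm:diam}), the limit comes with an expansion in terms of the centred and rescaled walks $W_n$:
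\begin{align}
V_j(\cH_n)&=n^jV_j(\cC)+n^{j-1/2}\Lambda_j(W_n)+O(n^{j-1}\log n),\label{eq:intro-V}\\
D_n&=n\diam\cC+n^{1/2}\Delta(W_n)+O(1).\label{eq:intro-D}
\end{align}
The error terms are measured in $L^1$. Only two moments are assumed.

\subsection{Limit theorems for one random walk}

For one planar walk with non-zero drift, central limit theorems were proved for the perimeter by Wade and Xu~\cite{wx1} and for the diameter by McRedmond and Wade~\cite{mw}. The area, and the zero-drift case, have non-Gaussian limits~\cite{wx2}. Cygan, Sandri\'c and \v Sebek~\cite{css} obtained limit theorems for intrinsic volumes of a single walk in $\R^d$, including stable walks; iterated-logarithm laws are in~\cite{cssw}. The variance asymptotics for area and volume in~\cite{wx2,css} assume moments beyond the second. Exact formulae for expectations go back to Spitzer and Widom~\cite{sw}; see~\cite{vz,bz} for intrinsic and mixed volumes.

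\subsection{Multiple random walks}

Let $S^{(k)}_n:=\sum_{i=1}^nZ_{k,i}$ for $1\le k\le N$. Except in \S\ref{sec:general}, our hypothesis on the walks is the following.
\begin{description}
\item[(M)] The $Z_{k,i}\in\R^d$ are independent. For each $k$ they are identically distributed, with $\Exp\|Z_{k,1}\|^2<\infty$, mean $\mu_k$ and covariance matrix $\Sigma_k$.
\end{description}
Set
\[
\cH_n:=\hull\{S^{(k)}_i:1\le k\le N,\ 0\le i\le n\},\qquad \cC:=\hull\{0,\mu_1,\ldots,\mu_N\}.
\]

Ivankovi\'c, Kralj, Sandri\'c and \v Sebek~\cite{ikss} proved Gaussian limits for the perimeter and diameter of two planar walks with generic drifts. The closest work to ours is that of Cygan, Kralj, Sandri\'c, \v Sebek, Wade and Wong~\cite{source}. For $d=2$ and all drift configurations, they found the limit laws of the diameter and of the perimeter \cite[Theorems~5.2 and~6.1]{source}, by means of $L^2$ approximations with error $o(\sqrt n)$. They leave higher dimensions open, singling out surface measure as the difficulty. To our knowledge, even the planar area has not been treated when the drifts span the plane.

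The perimeter proof in~\cite{source} uses Cauchy's formula, which is linear in the support function. For $j\ge2$ there is no such formula for $V_j$, and the answer is of a different kind. A walk whose drift runs along a face of $\cC$ contributes through a concave envelope of its whole trajectory, rather than through its endpoint or its maximum.

\subsection{Overview of results}

\subsubsection*{Limit theory for intrinsic volumes}
Theorem~\ref{thm:main} gives \eqref{eq:intro-limit} and \eqref{eq:intro-V}. Its case $d=2$, $j=1$ contains the perimeter theorem of~\cite{source}. We lift the hull to $\R^{2d}$, recording drift and noise as separate coordinates, so that $n^{-1}\cH_n$ becomes a linear image of a convex body. The limits are integrals over the fibres of that body.

\subsubsection*{Sharp approximation}
The logarithm in \eqref{eq:intro-V} cannot be removed for $j=1$ (Example~\ref{ex:sharp}). The bound \eqref{eq:intro-D} was known for one planar walk \cite[Theorem~3.1]{source}. Under further moment assumptions we deduce a rate of convergence in Wasserstein distance (Corollary~\ref{cor:rate}).

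\subsubsection*{Gaussian limits}
When the $\Sigma_k$ are non-singular, Theorem~\ref{thm:gauss} determines exactly which limits are Gaussian. For $V_j$ this depends only on the $(j-1)$-dimensional faces of $\cC$.

\subsubsection*{Variance asymptotics}
Although $V_j$ is homogeneous of degree $j$, its variance asymptotics need only two moments. The reason is that a large increment enters a mixed volume at most linearly (Appendix~\ref{sec:ui}).

\subsubsection*{Other scaling limits}
The geometrical part of the proof is deterministic. It therefore also covers dependent and heavy-tailed walks (Theorem~\ref{thm:general}).

\begin{remarks}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Several ideas are borrowed. Controlling the two ends of each trajectory by estimates in the spirit of Wald~\cite{wald} is the viewpoint of~\cite{source}. Lifting a moving convex hull is familiar from shadow systems~\cite{shephard}, and integrating fibres from fibre polytopes~\cite{bs}. Passing from a one-sided derivative to a limit law is the delta method of~\cite{shapiro}. We differentiate $V_j$ through Hadwiger's integral for the Wills functional~\cite{hadwiger}. A related first-variation formula in hyperbolic space, with a convex set of velocities at each point, appears in \cite[\S5]{wz}. We need in addition a quantitative remainder for rough perturbations.
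\item Second moments are necessary for finite variances, since $V_1(\cH_n)\ge D_n\ge\|Z_{k,1}\|$. Independence also matters there: if $d=N=2$ and $Z_{2,1}$ is $Z_{1,1}$ turned through a right angle, then $V_2(\cH_1)=\|Z_{1,1}\|^2/2$.
\item We give no rate for $j\ge m+2$, and we prove optimality of the logarithm only for $j=1$. With singular covariances a limit may vanish; we do not study the smaller scales that then arise (see~\cite{akmv}).
\end{enumerate}
\end{remarks}

\subsection{The case of two random walks}

Table~\ref{tab} lists the consequences of Theorems~\ref{thm:main} and~\ref{thm:gauss} for $N=2$. In particular, the area of two planar walks with non-singular covariances is never asymptotically Gaussian, although the perimeter generically is. Example~\ref{ex:area} identifies the limit for linearly independent drifts.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
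\begin{tabular}{|l|c|c|c|}
\hline
Drifts $\mu_1,\mu_2$ & $V_1$ & $V_2$ & $V_j$, $3\le j\le d$\\ \hline
linearly independent & $n^{1/2}$, G & $n^{3/2}$, nG & $n^{(j+2)/2}$, nG\\
collinear, distinct and non-zero & $n^{1/2}$, G & $n^{3/2}$, nG & $n^{(j+1)/2}$, nG\\
equal and non-zero, or exactly one zero & $n^{1/2}$, nG & $n^{3/2}$, nG & $n^{(j+1)/2}$, nG\\
both zero & $n^{1/2}$, nG & $n$, nG & $n^{j/2}$, nG\\ \hline
\end{tabular}
\medskip
\caption{Scale of fluctuations and type of limit (Gaussian or non-Gaussian) for two walks in $\R^d$, $d\ge2$, with non-singular covariances.}\label{tab}
\end{table}

\section{Endpoint estimates of Wald type}\label{sec:wald}

Throughout, $c$ denotes a positive constant that may change from line to line. It depends only on $d$ and the drifts and, in probabilistic statements, on the increment laws.

Let $\bW$ be the space of continuous $w=(w_1,\ldots,w_N):[0,1]\to(\R^d)^N$ with $w(0)=0$, normed by $\|w\|_\infty:=\max_{k,t}\|w_k(t)\|$. Define $W_n\in\bW$ by
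\[
W_{n,k}(i/n):=n^{-1/2}\bigl(S^{(k)}_i-i\mu_k\bigr),\qquad 0\le i\le n,
\]
and linear interpolation. By Donsker's theorem, $W_n$ converges in law to $B=(B_1,\ldots,B_N)$, where the $B_k$ are independent Brownian motions with covariances $\Sigma_k$.

For $w\in\bW$, $t\in[0,1]$ and $\gamma,r\ge0$, set
\begin{gather*}
g_w(t):=\max_k\max\bigl\{\|w_k(t)\|,\ \|w_k(1)-w_k(1-t)\|\bigr\},\\
\chi_w(\gamma):=\max_{0\le t\le1}\bigl(g_w(t)-\gamma t\bigr),\qquad
\omega_w(r):=\inf_{\gamma\ge0}\bigl(\chi_w(\gamma)+\gamma r\bigr).
\end{gather*}
The function $\omega_w$ is concave and non-decreasing, dominates $g_w$ on $[0,1]$, and satisfies $\|w\|_\infty\le\omega_w(1)$ and $\omega_w\le2\|w\|_\infty$. Also
\begin{equation}\label{eq:chi-omega}
\omega_w(r)-\gamma r\le\chi_w(\gamma)\le\max\{g_w(t):\gamma t\le2\|w\|_\infty\}.
\end{equation}
In particular $\omega_w(0)=0$. Call a sequence $(w_n)$ in $\bW$ \emph{regular} if
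\[
\sup_n\|w_n\|_\infty<\infty\quad\text{and}\quad\lim_{r\downarrow0}\limsup_{n\to\infty}\max_{t\le r}g_{w_n}(t)=0.
\]
Uniformly convergent sequences are regular. For a regular sequence, \eqref{eq:chi-omega} gives
\begin{equation}\label{eq:regular}
\chi_{w_n}(\gamma_n)\to0\ \text{ if }\gamma_n\to\infty,\qquad\omega_{w_n}(r_n)\to0\ \text{ if }r_n\to0.
\end{equation}

\begin{lemma}\label{lem:wald}
Suppose that \textup{(M)} holds. For all $n\ge1$ and $\gamma,r>0$,
\[
\Exp\|W_n\|_\infty^2\le c,\qquad\Exp\,\chi_{W_n}(\gamma)\le c/\gamma,\qquad\Exp[\omega_{W_n}(r)^2]\le cr.
\]
\end{lemma}

\begin{proof}
We use Kingman's inequality~\cite{kingman}: if $(T_i)$ is a real random walk whose steps have mean $0$ and variance $\sigma^2$, then $\Exp\sup_{i\ge0}(T_i-ai)\le\sigma^2/(2a)$ for $a>0$. By convexity, $\|W_{n,k}(t)\|-\gamma t$ is maximal at a multiple of $1/n$. So its maximum is at most
\[
\sqrt{d/n}\,\sum_e\sup_{i\ge0}\Bigl(e\cdot(S^{(k)}_i-i\mu_k)-\gamma i/\sqrt{dn}\Bigr),
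\]
where $e$ runs over the $2d$ signed coordinate vectors. This has mean at most $d\tr\Sigma_k/\gamma$. The process $W_n(1)-W_n(1-\cdot)$ has the law of $W_n$, so the bound on $\chi$ follows.

Next, $\Exp\max_{t\le s\wedge1}g_{W_n}(t)^2\le cs$ for all $s>0$. This follows from Doob's inequality when $s\ge1/n$, and from linearity on the first and last intervals when $s<1/n$. Taking $s=1$ gives the first claim. Let $X:=\max_tg_{W_n}(t)/(1+t/r)$. Then $\chi_{W_n}(X/r)\le X$, so $\omega_{W_n}(r)\le2X$. Splitting the range of $t$ dyadically,
\[
\Exp X^2\le\sum_{i\ge0}4^{1-i}\,\Exp\max_{t\le(2^ir)\wedge1}g_{W_n}(t)^2\le cr.\qedhere
\]
\end{proof}

\section{The lifted convex hull}\label{sec:lift}

\subsection{Notation and main result}

For $w\in\bW$, $x\in\cC$ and $\eps>0$, define the compact convex sets
\begin{align*}
M(w)&:=\hull\{(t\mu_k,w_k(t)):1\le k\le N,\ 0\le t\le1\}\subset\R^d\times\R^d,\\
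M_x(w)&:=\{y:(x,y)\in M(w)\},\\
K_\eps(w)&:=\{x+\eps y:(x,y)\in M(w)\}.
\end{align*}
Their relevance is that
\begin{equation}\label{eq:scaling}
\cH_n=nK_\eps(W_n)\quad\text{for }\eps=n^{-1/2}.
\end{equation}
The fibre $M_x(w)$ is non-empty, and its support function is
\begin{equation}\label{eq:h}
h_w(x,v):=\max_{y\in M_x(w)}v\cdot y=\max_\nu\sum_k\int v\cdot w_k(t)\,\nu_k(\ud t).
\end{equation}
The last maximum is over \emph{representations} of $x$: tuples $\nu=(\nu_1,\ldots,\nu_N)$ of finitely supported measures on $[0,1]$, of total mass $1$, with $\sum_k\mu_k\int t\,\nu_k(\ud t)=x$. So $h_w(x,v)$ is concave in $x$ and sublinear in $w$. With $\rhoH$ the Hausdorff distance, $\rhoH(M_x(w),M_x(w'))\le\|w-w'\|_\infty$.

The next lemma says that the dependence on $x$ is controlled by the behaviour of $w$ near times $0$ and $1$ alone.

\begin{lemma}\label{lem:fibre}
There is $c_1>0$ such that, for all $w\in\bW$ and $x,x'\in\cC$,
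\[
\rhoH(M_x(w),M_{x'}(w))\le c_1\omega_w(\|x-x'\|).
\]
\end{lemma}

\subsection{Proof}

Let $y=\sum_k\int w_k\,\ud\nu_k$, where $\nu$ represents $x$. Put $a_k:=\int t\,\nu_k(\ud t)$ and $b_k:=\int(1-t)\,\nu_k(\ud t)$. Then $(a,b)$ lies in the standard simplex of $\R^{2N}$, which the map $(a,b)\mapsto\sum_ka_k\mu_k$ sends onto $\cC$.

Hoffman's theorem~\cite{hoffman} states that the distance from a point to the solution set of a consistent linear system is at most a constant times the violation of the system, the constant depending only on the coefficient matrix. Hence there is $(a',b')$ in the simplex with $\sum_ka'_k\mu_k=x'$ and
\[
|a_k-a_k'|,\ |b_k-b_k'|\le r:=\min(1,c\|x-x'\|)\quad\text{for all }k.
\]
Let $\theta_k$ be the largest number in $[0,1]$ with $\theta_ka_k\le a_k'$ and $\theta_kb_k\le b_k'$, and put
\[
\nu_k':=\theta_k\nu_k+(a_k'-\theta_ka_k)\delta_1+(b_k'-\theta_kb_k)\delta_0.
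\]
Then $\nu'$ represents $x'$, so $y':=\sum_k\int w_k\,\ud\nu_k'\in M_{x'}(w)$. The bridge $\beta_k(t):=w_k(t)-tw_k(1)$ vanishes at $0$ and $1$, so
\[
y-y'=\sum_k\Bigl((a_k-a_k')w_k(1)+(1-\theta_k)\int\beta_k\,\ud\nu_k\Bigr).
\]
By concavity, $s\|w_k(1)\|\le s\omega_w(1)\le\omega_w(s)$ for $s\le1$. So the first term has norm at most $\omega_w(r)$, and $\|\beta_k(t)\|\le2\min\{\omega_w(t),\omega_w(1-t)\}$.

If $\theta_k<1$, then either $(1-\theta_k)a_k\le r$ or $(1-\theta_k)b_k\le r$. In either case, Jensen's inequality for the sub-probability measure $(1-\theta_k)\nu_k$ bounds the second term by $2\omega_w(r)$. Thus $\|y-y'\|\le3N\omega_w(r)$. Since $\omega_w(as)\le a\omega_w(s)$ for $a\ge1$, and the roles of $x,x'$ are symmetric, the lemma follows.\qed

\section{Fluctuations of the diameter}\label{sec:diam}

\subsection{Notation and main result}

Let $\ell:=\diam\cC$, and suppose that $\ell>0$. (Otherwise $D_n=\sqrt n\diam M_0(W_n)$, and Donsker's theorem applies.) Let $\cD$ be the set of ordered pairs of vertices of $\cC$ at distance $\ell$. Define
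\[
\Delta(w):=\max_{(x,x')\in\cD}\Delta_{x,x'}(w),\qquad\Delta_{x,x'}(w):=h_w(x,u)+h_w(x',-u),\quad u:=\frac{x-x'}{\ell}.
\]
At a vertex $x$, formula \eqref{eq:h} reads
\begin{equation}\label{eq:vertex}
h_w(x,u)=\max_{k:\,\mu_k=x}u\cdot w_k(1)\quad(x\ne0),\qquad h_w(0,u)=\max_{k:\,\mu_k=0}\ \max_{0\le t\le1}u\cdot w_k(t),
\end{equation}
where an empty maximum is $0$. For $d=2$, therefore, $\Delta(B)$ is the limit found in \cite[Theorem~5.2]{source}.

\begin{theorem}\label{thm:diam}
Suppose that \textup{(M)} holds and $\ell>0$. Then $D_n-n\ell-\sqrt n\,\Delta(W_n)$ is non-negative, and its expectation is bounded in $n$. Moreover,
\[
\frac{D_n-n\ell}{\sqrt n}-\Delta(W_n)\toL0\qquad\text{and}\qquad\frac{D_n-n\ell}{\sqrt n}\tod\Delta(B),
\]
with convergence of mean and variance.
\end{theorem}

\subsection{Proofs}

\begin{proposition}\label{prop:diam}
There are $c,c'>0$ such that, for all $w\in\bW$ and $\eps>0$,
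\[
0\le\diam K_\eps(w)-\ell-\eps\Delta(w)\le c\eps\chi_w(c'/\eps)+c\eps^2\|w\|_\infty^2.
\]
\end{proposition}

\begin{proof}
For the lower bound, project $K_\eps(w)$ onto the direction $u$ of an optimal pair.

For the upper bound, list the ordered pairs of vertices as $e_1,\ldots,e_J$, with difference vectors $a_1,\ldots,a_J$. If $a_i\cdot a_l=\ell^2$, then $a_i=a_l$ has length $\ell$. This forces $i=l$, since two distinct parallel chords of length $\ell$ span a parallelogram with a longer diagonal. So there is $\eta>0$ with $\ell^2-a_i\cdot a_l\ge\eta$, unless $i=l$ and $e_i\in\cD$.

Write $(x,x')\in\cC^2$ as a convex combination $\sum_i\lambda_ie_i$, labelled so that $\lambda_1\ge1/J$. Then
\[
\ell^2-\|x-x'\|^2=\sum_{i,l}\lambda_i\lambda_l(\ell^2-a_i\cdot a_l)\ge\frac{\eta}{J}\bigl(1-\lambda_1\mathbf 1\{e_1\in\cD\}\bigr).
\]
Take $(x_0,x_0'):=e_1$ if $e_1\in\cD$, and any element of $\cD$ otherwise. With $c_2:=\eta/(2\ell J)$, we get
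\[
\ell^2-\|x-x'\|^2\ge c_2s,\qquad s:=\|x-x_0\|+\|x'-x_0'\|\le2\ell.
\]
Let $y\in M_x(w)$, $y'\in M_{x'}(w)$, $u:=(x_0-x_0')/\ell$ and $R:=\|w\|_\infty$. The inequality $t\le\ell+(t^2-\ell^2)/(2\ell)$ gives
\[
\|x-x'+\eps(y-y')\|\le\ell+\eps u\cdot(y-y')+\frac{4\eps Rs+4\eps^2R^2-c_2s}{2\ell}.
\]
By Lemma~\ref{lem:fibre}, $u\cdot(y-y')\le\Delta(w)+2c_1\omega_w(s)$. By concavity, $Rs\le\max(1,2\ell)\,\omega_w(s)$. It remains to bound $c\eps\omega_w(s)-c_2s/(2\ell)$, which is done by \eqref{eq:chi-omega}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
The first claim follows from \eqref{eq:scaling}, Proposition~\ref{prop:diam} and Lemma~\ref{lem:wald}. Both $n^{-1/2}|D_n-n\ell|$ and $|\Delta(W_n)|$ are at most $2\|W_n\|_\infty$, whose squares are uniformly integrable by Lemma~\ref{lem:ui}. The other claims follow from this, Donsker's theorem and continuity of $\Delta$.
\end{proof}

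\section{Fluctuations of the intrinsic volumes}\label{sec:volumes}

\subsection{Notation and main results}

Let $\bB$ be the unit ball of $\R^d$, and $\kappa_i$ the volume of the unit ball of $\R^i$. Intrinsic volumes are defined by Steiner's formula $\mathrm{vol}(K+s\bB)=\sum_{j=0}^d\kappa_{d-j}V_j(K)s^{d-j}$; see~\cite{schneider}.

Let $\cF_i$ be the set of $i$-dimensional faces of $\cC$, with $\cF_m=\{\cC\}$. For a face $F$, let $\Nor(F)$ be its outer normal cone in $\R^d$, and $\Theta_F$ the set of unit vectors in $\Nor(F)$. Integrals over $F$ and $\Theta_F$ use Hausdorff measure of dimension $\dim F$ and $d-1-\dim F$ respectively, which is counting measure in dimension $0$. Let $E$ be the linear span of $\cC$, and $P$ the orthogonal projection onto $E^\perp$. For $1\le j\le d$, define
\begin{equation}\label{eq:Lambda}
\Lambda_j(w):=\begin{cases}
\displaystyle\frac1{\kappa_{d-j}}\sum_{F\in\cF_{j-1}}\int_F\int_{\Theta_F}h_w(x,u)\,\ud u\,\ud x,&j\le m+1,\\[3ex]
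\displaystyle\int_{\cC}V_{j-m}\bigl(PM_x(w)\bigr)\,\ud x,&j\ge m+2.
\end{cases}
\end{equation}
Each $\Lambda_j$ is continuous on $\bW$. For $j\le m+1$ it is also Lipschitz and sublinear. Recall $Y_{n,j}$ from \eqref{eq:intro-limit}.

\begin{theorem}\label{thm:main}
Suppose that \textup{(M)} holds.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For every $j\in\{1,\ldots,d\}$, $Y_{n,j}-\Lambda_j(W_n)\to0$ in $L^2$. Moreover,
\[
(Y_{n,1},\ldots,Y_{n,d})\tod(\Lambda_1(B),\ldots,\Lambda_d(B)),
\]
with convergence of all means and covariances. If $\ell>0$, this holds jointly with the limit in Theorem~\ref{thm:diam}.
\item For $1\le j\le\min(d,m+1)$ and all $n\ge2$,
\[
\Exp\bigl|V_j(\cH_n)-n^jV_j(\cC)-n^{j-1/2}\Lambda_j(W_n)\bigr|\le cn^{j-1}\log n.
\]
\end{enumerate}
\end{theorem}

Call a face $F$ \emph{simple} if one of the following holds:
\begin{itemize}
\item $0\notin F$, and exactly $\dim F+1$ indices $k$ have $\mu_k\in F$;
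\item $F=\{0\}$, and no drift is zero.
\end{itemize}
If $0\notin F$, a representation of a point of $F$ can charge only time $1$, and only for those $k$ with $\mu_k\in F$. If $F$ is also simple, the weights are the barycentric coordinates of the point, each of which has average $1/(\dim F+1)$ over $F$. Hence, if $j\le m$ and all faces in $\cF_{j-1}$ are simple,
\begin{equation}\label{eq:linear}
\Lambda_j(w)=\sum_{k=1}^Nb_{j,k}\cdot w_k(1),\qquad b_{j,k}:=\frac1{j\kappa_{d-j}}\sum_{F\in\cF_{j-1}:\,\mu_k\in F}V_{j-1}(F)\int_{\Theta_F}u\,\ud u.
\end{equation}

\begin{theorem}\label{thm:gauss}
Suppose that \textup{(M)} holds and every $\Sigma_k$ is positive definite.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The limit $\Lambda_j(B)$ is Gaussian if and only if $j\le m$ and every $(j-1)$-dimensional face of $\cC$ is simple. It then has mean $0$ and variance $\sum_kb_{j,k}\cdot\Sigma_kb_{j,k}>0$. In all other cases it is non-constant and has strictly positive mean.
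\item If $\ell>0$, the limit $\Delta(B)$ is Gaussian if and only if exactly one chord of $\cC$ has length $\ell$ and both its endpoints are simple.
\end{enumerate}
\end{theorem}

Write $d_{\mathrm W}$ for the Wasserstein-$1$ distance between the laws of two random variables.

\begin{corollary}\label{cor:rate}
Suppose that \textup{(M)} holds, together with one of the following:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $j\le m$, all faces in $\cF_{j-1}$ are simple, and $\Exp\|Z_{k,1}\|^3<\infty$ for all $k$;
\item $j\le m+1$, and $\Exp\,\re^{\theta\|Z_{k,1}\|}<\infty$ for some $\theta>0$ and all $k$.
\end{enumerate}
Then $d_{\mathrm W}(Y_{n,j},\Lambda_j(B))\le cn^{-1/2}\log n$ for $n\ge2$.
\end{corollary}

\subsection{Applications}

\begin{example}[Planar perimeter]
For $d=2$ the perimeter is $2V_1$, and $2\Lambda_1(w)=\sum_x\int_{\Theta_{\{x\}}}h_w(x,u)\,\ud u$, summed over the vertices of $\cC$. By \eqref{eq:vertex}, $2\Lambda_1(B)$ is the limit $\Pi^++\Pi^0$ of \cite[Theorem~6.1]{source}. Theorem~\ref{thm:main}(ii) bounds the $L^1$ error of the underlying approximation by $c\log n$.
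\end{example}

\begin{example}[Area for two planar walks]\label{ex:area}
Let $d=N=2$, with $\mu_1,\mu_2$ linearly independent. Let $u_k$ be the outer unit normal of the triangle $\cC$ on the edge $[0,\mu_k]$, and put $\sigma_k^2:=u_k\cdot\Sigma_ku_k$. The function $t\mapsto h_B(t\mu_k,u_k)$ is the least concave majorant of $u_k\cdot B_k$. Split $B_k$ into its endpoint and its bridge, and use that the edge normals weighted by length sum to zero. This gives
\[
\frac{V_2(\cH_n)-n^2V_2(\cC)}{n^{3/2}}\tod G+\|\mu_1\|\sigma_1A_1+\|\mu_2\|\sigma_2A_2.
\]
Here $G,A_1,A_2$ are independent, each $A_k$ is the area under the concave majorant of a standard Brownian bridge, and $G$ is centred Gaussian with variance $\frac14(\|\mu_2\|^2\,u_2\cdot\Sigma_1u_2+\|\mu_1\|^2\,u_1\cdot\Sigma_2u_1)$.
\end{example}

\begin{example}[Drifts in general position]
Suppose that $N\ge d$, that no $d+1$ of the points $0,\mu_1,\ldots,\mu_N$ lie in a hyperplane, and that the $\Sigma_k$ are positive definite. Then $V_1(\cH_n)$ is asymptotically Gaussian. For $2\le j\le d$, the limit for $V_j(\cH_n)$ is Gaussian precisely when $0$ is an interior point of $\cC$.
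\end{example}

\begin{example}[The logarithm is needed]\label{ex:sharp}
Let $N=1$ and $d\ge2$, with drift $\mu\ne0$ and positive definite covariance $\Sigma$. By \eqref{eq:linear}, $\Exp\Lambda_1(W_n)=\Exp\Lambda_1(B)=0$. The Spitzer--Widom formula~\cite{sw}, in its $d$-dimensional form, reads $\Exp V_1(\cH_n)=\sum_{i\le n}i^{-1}\Exp\|S_i\|$; it is the average over directions of Kac's identity $\Exp\max_{0\le i\le n}u\cdot S_i=\sum_{i\le n}i^{-1}\Exp(u\cdot S_i)^+$. Now
\[
\|S_i\|-\frac{\mu\cdot S_i}{\|\mu\|}\ge\frac{\|PS_i\|^2}{2\|S_i\|}\qquad(S_i\ne0).
\]
The central limit theorem and Fatou's lemma give $\liminf_i(\Exp\|S_i\|-i\|\mu\|)\ge\tr(P\Sigma P)/(2\|\mu\|)>0$. So $\Exp V_1(\cH_n)-n\|\mu\|\ge c\log n$ for large $n$; for the planar case see~\cite{mw}. Hence neither Theorem~\ref{thm:main}(ii) nor Corollary~\ref{cor:rate} can be improved for $j=1$.
\end{example}

\subsection{Proofs}

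For $\lambda>0$ and $i\ge0$,
\begin{equation}\label{eq:gamma}
\int_0^\infty2\pi\lambda^2s^{i+1}\re^{-\pi\lambda^2s^2}\,\ud s=\frac{\lambda^{-i}}{\kappa_i}.
\end{equation}
With Steiner's formula this yields Hadwiger's identity~\cite{hadwiger}, for non-empty compact convex $K$:
\begin{equation}\label{eq:wills}
\Psi_\lambda(K):=\int_{\R^d}\re^{-\pi\lambda^2\dist(z,K)^2}\,\ud z=\sum_{j=0}^d\lambda^{j-d}V_j(K).
\end{equation}
We repeatedly use that the coefficients of $\sum_{j=0}^d\alpha_j\lambda^{j-d}$ are fixed linear combinations of its values at $\lambda=1,\ldots,d+1$.

\subsubsection*{First variation with remainder}

For $z\in\R^d$, let $p=p(z)$ be the nearest point of $\cC$, and put $v=v(z):=z-p$. Let $F=F(z)$ be the face having $p$ in its relative interior. The set of $z$ with a given $F$ is the orthogonal sum of the relative interior of $F$ and $\Nor(F)$. Define
\[
r(z):=\dist(p,\mathrm{relbd}\,F),\qquad\gamma(z):=\ell^{-1}\min\{v\cdot(p-x_*):x_*\notin F\text{ a vertex of }\cC\},
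\]
with $r=\infty$ if $F$ is a vertex and $\gamma=\infty$ if $F=\cC$.

The measure $\mathfrak m(\ud z):=(1+\|v\|^2)\re^{-\pi\|v\|^2}\ud z$ is finite, and
\begin{equation}\label{eq:thin}
\mathfrak m\{\min(r,\gamma)\le s\}\le cs\quad\text{for all }s>0.
\end{equation}
To see this, fix $F$. The points of $F$ within distance $s$ of its relative boundary have measure at most $cs$. A vertex $x_*\notin F$ lies outside the affine hull of $F$. So $v\mapsto v\cdot(p-x_*)$ is a non-zero linear form on the span of $\Nor(F)$, and it does not depend on $p\in F$. Thus $\{\gamma\le s\}$ confines $v$ to finitely many slabs of width $cs$, which proves \eqref{eq:thin}. In particular, $\gamma>0$ almost everywhere.

For $w\in\bW$, $\eps>0$ and $v\ne0$, set
\[
\Xi_{w,\eps}(z):=\min\Bigl\{2\|w\|_\infty\|v\|,\ \ c_1\|v\|\,\chi_w\Bigl(\frac{\gamma}{c_1\eps\|v\|}\Bigr)+\eps c_1^2\|v\|^2\frac{\omega_w(r)^2}{r^2}\Bigr\}.
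\]
Terms with $\gamma=\infty$ or $r=\infty$ are read as $0$, and $\Xi_{w,\eps}:=0$ where $v=0$.

\begin{proposition}\label{prop:variation}
If $1\le j\le\min(d,m+1)$ and $\eps\|w\|_\infty\le1$, then
\[
\bigl|V_j(K_\eps(w))-V_j(\cC)-\eps\Lambda_j(w)\bigr|\le c\eps^2\|w\|_\infty^2+c\eps\int_{\R^d}\Xi_{w,\eps}(z)\,\re^{-\pi\|v\|^2}\,\ud z.
\]
\end{proposition}

\begin{proof}
Write $R:=\|w\|_\infty$, and drop $w$ from the notation. Expanding $\|v+(p-x-\eps y)\|^2$ shows that $\dist(z,K_\eps)^2=\|v\|^2-2Q(z)$, where
\[
Q(z):=\max_{(x,y)\in M}\Bigl(\eps v\cdot y-v\cdot(p-x)-\tfrac12\|p-x-\eps y\|^2\Bigr).
\]
We claim that
\begin{equation}\label{eq:Q}
-\tfrac12\eps^2R^2\le Q(z)-\eps h(p,v)\le\tfrac12\eps^2R^2+\eps\,\Xi_\eps(z).
\end{equation}
The lower bound comes from taking $x=p$. Since $v\cdot(p-x)\ge0$ on $\cC$, we have $Q\le\eps R\|v\|$. This gives the upper bound with the first entry of the minimum defining $\Xi$, and settles the case $v=0$.

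For the second entry, use $\|p-x-\eps y\|^2\ge\frac12\|p-x\|^2-\eps^2R^2$ to get
\begin{equation}\label{eq:Q2}
Q(z)-\eps h(p,v)\le\tfrac12\eps^2R^2+\max_{x\in\cC}\Bigl(\eps\bigl(h(x,v)-h(p,v)\bigr)-v\cdot(p-x)-\tfrac14\|p-x\|^2\Bigr).
\end{equation}
Given $x\in\cC$, let $x'$ be the nearest point of $F$, so that $\|p-x'\|\le\|p-x\|$. We compare $x$ with $x'$, and then $x'$ with $p$.

If $F=\cC$, then $x'=x$. Otherwise, write $x$ as a convex combination of vertices, and let $s$ be the total weight outside $F$. Then $\|x-x'\|\le s\ell$, and $v\cdot(p-x)\ge s\ell\gamma\ge\gamma\|x-x'\|$. Lemma~\ref{lem:fibre} and \eqref{eq:chi-omega} give
\begin{equation}\label{eq:normal}
\eps\bigl(h(x,v)-h(x',v)\bigr)-v\cdot(p-x)\le\eps c_1\|v\|\,\chi\Bigl(\frac{\gamma}{c_1\eps\|v\|}\Bigr).
\end{equation}
If $x'\ne p$, the point $p^-:=p-r(x'-p)/\|x'-p\|$ lies in $F$. By concavity of $h(\cdot,v)$ and Lemma~\ref{lem:fibre},
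\[
\frac{h(x',v)-h(p,v)}{\|x'-p\|}\le\frac{h(p,v)-h(p^-,v)}{r}\le c_1\|v\|\frac{\omega(r)}r.
\]
Since $at-t^2/4\le a^2$, it follows that
\begin{equation}\label{eq:tangent}
\eps\bigl(h(x',v)-h(p,v)\bigr)-\tfrac14\|p-x'\|^2\le\eps^2c_1^2\|v\|^2\frac{\omega(r)^2}{r^2}.
\end{equation}
Adding \eqref{eq:normal} and \eqref{eq:tangent} and substituting in \eqref{eq:Q2} proves \eqref{eq:Q}.

Now let $\lambda\in\{1,\ldots,d+1\}$. Since $\eps R\le1$, we have $|Q|\le\eps R(1+\|v\|)$ and $Q\le\|v\|$. Hence
\[
\bigl|\re^{2\pi\lambda^2Q}-1-2\pi\lambda^2Q\bigr|\le c\eps^2R^2(1+\|v\|)^2\re^{2\pi\lambda^2\|v\|}.
\]
Integrate against $\re^{-\pi\lambda^2\|v\|^2}\ud z$ and use \eqref{eq:Q}. This shows that
\[
\Bigl|\Psi_\lambda(K_\eps)-\Psi_\lambda(\cC)-\eps\int_{\R^d}2\pi\lambda^2h(p,v)\,\re^{-\pi\lambda^2\|v\|^2}\,\ud z\Bigr|
\]
satisfies the bound in the proposition. Split the last integral according to $F$, and use polar coordinates in $\Nor(F)$, which has dimension $d-j+1$ when $F\in\cF_{j-1}$. By \eqref{eq:gamma}, the integral equals $\sum_{j=1}^{\min(d,m+1)}\lambda^{j-d}\Lambda_j(w)$. Comparing coefficients in \eqref{eq:wills} finishes the proof.
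\end{proof}

\subsubsection*{Deterministic limits for all $j$}

\begin{proposition}\label{prop:limit}
If $(w_n)$ is regular and $0<\eps_n\to0$, then, for $1\le j\le d$,
\[
\eps_n^{-q_j}\bigl(V_j(K_{\eps_n}(w_n))-V_j(\cC)\bigr)-\Lambda_j(w_n)\to0.
\]
\end{proposition}

\begin{proof}
Let $R:=\sup_n\|w_n\|_\infty$. By \eqref{eq:regular}, $\Xi_{w_n,\eps_n}\to0$ almost everywhere, and it is bounded by $2R\|v\|$. So for $j\le m+1$ the claim follows from Proposition~\ref{prop:variation} and dominated convergence.

For $j\ge m+2$, write $\eps=\eps_n\le1$. For $x\in E$ and $\zeta\in E^\perp$, put
\[
f_n(x,\zeta):=\eps^{-1}\dist(x+\eps\zeta,K_\eps(w_n))=\min_{(x',y)\in M(w_n)}\bigl\|\eps^{-1}(x-x')+\zeta-y\bigr\|.
\]
Since $\rhoH(K_\eps(w_n),\cC)\le\eps R$,
\begin{equation}\label{eq:dom}
f_n(x,\zeta)\ge\bigl(\eps^{-2}\dist(x,\cC)^2+\|\zeta\|^2\bigr)^{1/2}-R.
\end{equation}
In particular, $f_n\to\infty$ if $x\notin\cC$.

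Let $x$ be in the relative interior of $\cC$, and put $f_n^*:=\dist(\zeta,PM_x(w_n))$. Taking $x'=x$ shows that $f_n\le\|\zeta\|+R$. So a minimizer $(x',y)$ has $\|x-x'\|\le\eps(\|\zeta\|+2R)$. Lemma~\ref{lem:fibre} then gives
\[
f_n\ge\|\zeta-Py\|\ge f_n^*-c_1\omega_{w_n}\bigl(\eps(\|\zeta\|+2R)\bigr).
\]
Conversely, choose $y_0\in M_x(w_n)$ with $\|\zeta-Py_0\|=f_n^*$. For large $n$, the point $x':=x-\eps(y_0-Py_0)$ lies in $\cC$. By Lemma~\ref{lem:fibre}, some $y\in M_{x'}(w_n)$ has $\|y-y_0\|\le c_1\omega_{w_n}(\eps R)$. Using $(x',y)$ in the minimum gives $f_n\le f_n^*+c_1\omega_{w_n}(\eps R)$. Hence $f_n-f_n^*\to0$, by \eqref{eq:regular}.

By \eqref{eq:dom}, the bound $f_n^*\ge\|\zeta\|-R$, and dominated convergence,
\[
\int_E\int_{E^\perp}\re^{-\pi\lambda^2f_n^2}\,\ud\zeta\,\ud x-\int_{\cC}\int_{E^\perp}\re^{-\pi\lambda^2(f_n^*)^2}\,\ud\zeta\,\ud x\to0.
\]
The first integral equals $\eps^{m-d}\Psi_{\lambda/\eps}(K_\eps(w_n))=\sum_{j=0}^d\lambda^{j-d}\eps^{m-j}V_j(K_\eps(w_n))$. By \eqref{eq:wills} in the space $E^\perp$, the second equals $\sum_{j=m}^d\lambda^{j-d}\int_{\cC}V_{j-m}(PM_x(w_n))\,\ud x$. Compare coefficients, noting that $V_j(\cC)=0$ for $j>m$.
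\end{proof}

\subsubsection*{The main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps:=n^{-1/2}$. By \eqref{eq:scaling}, $Y_{n,j}=\eps^{-q_j}(V_j(K_\eps(W_n))-V_j(\cC))$.

(i) By Skorokhod's representation theorem we may realize $W_n\to B$ as almost sure uniform convergence. Proposition~\ref{prop:limit} then shows that $Y_{n,j}-\Lambda_j(W_n)\to0$ in probability. By Lemma~\ref{lem:ui}, both $|Y_{n,j}|$ and $|\Lambda_j(W_n)|$ are at most $cU_n$, where $(U_n^2)$ is uniformly integrable. This gives convergence in $L^2$. The joint limit, with its means and covariances, follows from continuity of the $\Lambda_j$ and $\Delta$ and the same uniform integrability.

(ii) Let $\eta:=\min(r,\gamma)$. By Lemma~\ref{lem:wald},
\[
\Exp\,\Xi_{W_n,\eps}(z)\le c\min\bigl\{\|v\|,\ \eps\|v\|^2(\gamma^{-1}+r^{-1})\bigr\}\le c(1+\|v\|^2)\min(1,\eps/\eta).
\]
By \eqref{eq:thin},
\[
\int\min(1,\eps/\eta)\,\ud\mathfrak m=\int_0^1\mathfrak m\{\eta<\eps/a\}\,\ud a\le c\int_0^1\min(1,\eps/a)\,\ud a=c\eps\bigl(1+\log(1/\eps)\bigr).
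\]
Let $\Gamma:=|V_j(K_\eps(W_n))-V_j(\cC)-\eps\Lambda_j(W_n)|$. Proposition~\ref{prop:variation} and Fubini's theorem give
\[
\Exp\bigl[\Gamma;\ \eps\|W_n\|_\infty\le1\bigr]\le c\eps^2\bigl(1+\log(1/\eps)\bigr).
\]
On the complementary event $\eps U_n>1$, so Lemma~\ref{lem:ui} gives $\Gamma\le c\eps U_n\le c\eps^2U_n^2$. Hence $\Exp\Gamma\le cn^{-1}\log n$ for $n\ge2$. Multiply by $n^j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
By Theorem~\ref{thm:main}(ii), it suffices to bound $d_{\mathrm W}(\Lambda_j(W_n),\Lambda_j(B))$.

In case (a), \eqref{eq:linear} shows that $\Lambda_j(W_n)$ is a normalized sum of i.i.d.\ centred variables with finite third moment. Its Wasserstein distance from the normal law of the same variance is $O(n^{-1/2})$, by the mean central limit theorem (see~\cite{goldstein}).

In case (b), apply the multidimensional Koml\'os--Major--Tusn\'ady theorem~\cite{zaitsev}. It couples a centred random walk having an exponential moment with a Gaussian walk of the same covariance, so that their maximal distance over $n$ steps has mean $O(\log n)$. The maximal oscillation of $B$ over the intervals $[i/n,(i+1)/n]$ has mean $O(\sqrt{n^{-1}\log n})$. So there is a coupling with $\Exp\|W_n-B\|_\infty\le cn^{-1/2}\log n$, and $\Lambda_j$ is Lipschitz.
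\end{proof}

\subsubsection*{Characterization of Gaussian limits}

Here all $\Sigma_k$ are positive definite, so the law of $B$ has full support in $\bW$. Point masses count as Gaussian.

\begin{lemma}\label{lem:sublinear}
Let $\Phi:\bW\to\R$ be continuous and sublinear. Then $\Phi(B)$ is Gaussian if and only if $\Phi$ is linear. If $\Phi$ is not linear, then $\Exp\Phi(B)>0$.
\end{lemma}

\begin{proof}
Continuous linear functionals of $B$ are centred Gaussian. Conversely, suppose that $\Phi(B)$ has law $\mathcal N(a,s^2)$. By the Hahn--Banach theorem, $\Phi$ is the supremum of the convex set of continuous linear functionals $L\le\Phi$. For such $L$, let $s_L^2$ be the variance of $L(B)$. Comparing quantiles gives $s_Lt\le a+st$ for all $t\in\R$, so $s_L=s$. Apply this to $L$, $L'$ and $(L+L')/2$. The parallelogram law gives $L(B)=L'(B)$ a.s., whence $L=L'$ by full support. So $\Phi$ is linear.

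If $\Phi$ is not linear, then $\Phi(w)+\Phi(-w)$ is non-negative, continuous and not identically zero. The last claim follows from symmetry and full support.
\end{proof}

\begin{lemma}\label{lem:width}
If the face $F$ is not simple and $u$ is a unit vector, then $h_w(x,u)+h_{-w}(x,u)>0$ for some $x\in F$ and $w\in\bW$.
\end{lemma}

\begin{proof}
Let $T_F$ consist of the pairs $(k,t)$ with $0<t\le1$ and $t\mu_k\in F$, together with one point standing for time $0$ if $0\in F$. Since $F$ is not simple, $T_F$ has more than $\dim F+1$ elements; it is infinite if $0\in F$. The corresponding points of $F$ therefore form an affinely dependent family. So two distinct finitely supported probability measures on $T_F$ represent the same $x\in F$. They differ at some $(k,t)$ with $t>0$. Choose $w$ with $w_k(t)=u$ and vanishing at all other points of the two supports. Then $M_x(w)$ has positive width in direction $u$, and this width is $h_w(x,u)+h_{-w}(x,u)$.
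\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
(i) If $j\le m$ and all faces in $\cF_{j-1}$ are simple, then \eqref{eq:linear} applies. For $w_k(t)=t\mu_k$ we have $K_\eps(w)=(1+\eps)\cC$, so Proposition~\ref{prop:limit} gives $\Lambda_j(w)=jV_j(\cC)>0$. Hence the $b_{j,k}$ do not all vanish.

Next suppose that $j\le m+1$ and some $F\in\cF_{j-1}$ is not simple. This includes $j=m+1$, because $\cC$ itself is never simple. The width $h_w(x,u)+h_{-w}(x,u)$ is non-negative, and it is continuous in $(x,u)$ by Lemma~\ref{lem:fibre}. So Lemma~\ref{lem:width}, with $u\in\Theta_F$, provides $w$ with $\Lambda_j(w)+\Lambda_j(-w)>0$. Now apply Lemma~\ref{lem:sublinear}.

Finally let $j\ge m+2$. Choose $w_1$ with $w_1(1)=0$ and with range spanning $E^\perp$, and put $w_k=0$ for $k>1$. Then $M(w)$ has non-empty interior in $E\times E^\perp$, so $\Lambda_j(w)>0$. Also $\Lambda_j(0)=0$. By continuity and full support, $\Lambda_j(B)$ is non-negative and non-constant. So it is not Gaussian, and it has positive mean.

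(ii) Under the stated condition, $\Delta$ is linear by \eqref{eq:vertex}. Conversely, if $\Delta(B)$ is Gaussian, then $\Delta$ is linear by Lemma~\ref{lem:sublinear}. A sublinear functional dominated by a linear one equals it, so $\Delta_{x,x'}=\Delta$ for every $(x,x')\in\cD$. Lemma~\ref{lem:width} then shows that $x$ and $x'$ are simple.

Let $u,u'$ be the directions of two pairs in $\cD$. At $w_k(t)=t(u\cdot\mu_k)u$, their functionals take the values $\ell$ and $\ell(u\cdot u')^2$. So $u'=\pm u$. Parallel chords of length $\ell$ coincide, as noted in the proof of Proposition~\ref{prop:diam}.
\end{proof}

\section{Dependent and heavy-tailed walks}\label{sec:general}

We now drop (M). Let $S^{(1)},\ldots,S^{(N)}$ be any random sequences in $\R^d$ started at $0$, and let $\mu_1,\ldots,\mu_N\in\R^d$. For c\`adl\`ag $w$, define $M(w)$ using the closed convex hull, and define $\Lambda_j(w)$ and $\Delta(w)$ from its fibres as before.

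\begin{theorem}\label{thm:general}
Let $a_n>0$ satisfy $\eps_n:=a_n/n\to0$. Suppose that the processes
\[
X_{n,k}(t):=a_n^{-1}\bigl(S^{(k)}_{\lfloor nt\rfloor}-\lfloor nt\rfloor\mu_k\bigr),\qquad0\le t\le1,
\]
converge jointly in law, in the product of the Skorokhod $J_1$ topologies, to a process $X=(X_1,\ldots,X_N)$ that is a.s.\ continuous at $t=1$. Then, jointly for $1\le j\le d$,
\[
\frac{V_j(\cH_n)-n^jV_j(\cC)}{n^{j-q_j}a_n^{q_j}}\tod\Lambda_j(X),\qquad\text{and, if }\ell>0,\qquad\frac{D_n-n\ell}{a_n}\tod\Delta(X).
\]
\end{theorem}

The hypothesis holds whenever the joint increments $(Z_{1,i},\ldots,Z_{N,i})$ are i.i.d.\ and in the domain of attraction of a stable law on $\R^{dN}$ of index $\alpha\in(1,2]$~\cite{skorokhod}. Arbitrary dependence between the $N$ components is allowed.

\begin{proof}
By Skorokhod representation, assume that $X_n\to X$ almost surely. Let $w_n\in\bW$ interpolate linearly the values $X_n(i/n)$, so that $\cH_n=nK_{\eps_n}(w_n)$. Each $X_{n,k}$ is uniformly close to $X_k$ composed with a time change that tends uniformly to the identity. Since $X(0)=0$ and $X$ is continuous at both $0$ and $1$, the sequence $(w_n)$ is regular. For the same reason, $\rhoH(M(w_n),M(X))\to0$.

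Fix $x\in\cC$. Every limit of points of $M_x(w_n)$ lies in $M_x(X)$. Conversely, each $y\in M_x(X)$ is a limit of points $y_n\in M_{x_n}(w_n)$ with $x_n\to x$. By Lemma~\ref{lem:fibre} and \eqref{eq:regular}, $\dist(y_n,M_x(w_n))\to0$. So $M_x(w_n)\to M_x(X)$ in Hausdorff distance. Therefore $\Delta(w_n)\to\Delta(X)$ and, by bounded convergence, $\Lambda_j(w_n)\to\Lambda_j(X)$. Propositions~\ref{prop:diam} and~\ref{prop:limit} complete the proof.
\end{proof}

\appendix

\section{Uniform square-integrability}\label{sec:ui}

\begin{lemma}\label{lem:ui}
Suppose that \textup{(M)} holds. There are random variables $U_n\ge\max(1,\|W_n\|_\infty)$ such that $(U_n^2)_{n\ge1}$ is uniformly integrable and, for all $\eps\in(0,1]$ and $1\le j\le d$,
\[
\bigl|V_j(K_\eps(W_n))-V_j(\cC)\bigr|\le c\eps^{q_j}U_n,\qquad|\Lambda_j(W_n)|\le cU_n.
\]
\end{lemma}

\begin{proof}
For $i\le n$, put $\xi_{k,i}:=n^{-1/2}(Z_{k,i}-\mu_k)$. Split it as $\xi'_{k,i}+\xi''_{k,i}$, where $\xi'_{k,i}:=\xi_{k,i}\mathbf 1\{\|\xi_{k,i}\|\le1\}$. Define
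\[
J_n:=\max_k\max_{l\le n}\Bigl\|\sum_{i\le l}\xi'_{k,i}\Bigr\|,\qquad\Pi_n:=\prod_{k,i}\bigl(1+\|\xi''_{k,i}\|\bigr),\qquad U_n:=(1+J_n)^d\,\Pi_n.
\]
Then $\|W_n\|_\infty\le J_n+\sum_{k,i}\|\xi''_{k,i}\|\le U_n$.

\emph{The geometrical bounds.} We have the inclusion
\[
K_\eps(W_n)\subseteq\cC+\eps J_n\bB+\eps\sum_{k,i}[0,\xi''_{k,i}].
\]
Up to a constant, $V_j(K)$ is the mixed volume of $j$ copies of $K$ and $d-j$ copies of $\bB$. Mixed volumes are multilinear and monotone, and they vanish if a body of dimension $s$ occurs more than $s$ times \cite[\S5.1]{schneider}. Expand $V_j$ of the right-hand side of the inclusion. Apart from $V_j(\cC)$, each non-zero term contains $\cC$ some number $s\le\min(m,j-1)$ of times, the ball $\eps J_n\bB$ some number $a\le d$ of times, and $j-s-a$ \emph{distinct} segments.

Enclose each segment in a ball. The term is then at most $c\eps^{j-s}J_n^a$ times the product of the corresponding $\|\xi''_{k,i}\|$. These products, summed over all sets of segments, total at most $\Pi_n$. Since $j-s\ge q_j$, we obtain
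\[
V_j(K_\eps(W_n))-V_j(\cC)\le c\eps^{q_j}U_n.
\]

The matching lower bound is trivial for $j>m$. For $j\le m$ we have $q_j=1$. If $\eps\|W_n\|_\infty\le1$, the bound follows from $\rhoH(K_\eps(W_n),\cC)\le\eps\|W_n\|_\infty$, because $V_j$ is Lipschitz on convex subsets of a fixed ball. Otherwise $V_j(\cC)\le c\eps U_n$. Finally, for fixed $n$, let $\eps\to0$ and apply Proposition~\ref{prop:limit} to a constant sequence. This gives $|\Lambda_j(W_n)|\le cU_n$.

\emph{Uniform integrability.} Each $\|\xi''_{k,i}\|$ is either $0$ or greater than $1$, so $\Exp(1+\|\xi''_{k,i}\|)^2\le1+3\Exp\|\xi''_{k,i}\|^2$. By independence,
\begin{equation}\label{eq:Pi}
1\le\Exp\Pi_n^2\le\exp\Bigl(3\sum_k\Exp\bigl[\|Z_{k,1}-\mu_k\|^2;\ \|Z_{k,1}-\mu_k\|>\sqrt n\bigr]\Bigr)\to1.
\end{equation}

Let $\cG$ be the $\sigma$-algebra generated by the $\xi''_{k,i}$. Take $n$ large enough that $\mathbb P(\|\xi_{k,1}\|\le1)\ge1/2$ for all $k$. Given $\cG$, the $\xi'_{k,i}$ are independent and bounded by $1$. Each is either zero, or distributed as $\xi_{k,1}$ conditioned on $\|\xi_{k,1}\|\le1$. Since $\Exp\xi'_{k,1}=-\Exp\xi''_{k,1}$,
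\[
\bigl\|\Exp[\xi'_{k,i}\mid\cG]\bigr\|\le2\Exp\|\xi''_{k,1}\|\le c/n,\qquad\Exp\bigl[\|\xi'_{k,i}\|^2\mid\cG\bigr]\le c/n.
\]
Rosenthal's and Doob's inequalities, applied conditionally to each coordinate, give
\[
\Exp[(1+J_n)^{4d}\mid\cG]\le c.
\]
Since $J_n\le n$, this also holds for the finitely many remaining $n$. Now write
\[
U_n^2=(1+J_n)^{2d}+(1+J_n)^{2d}(\Pi_n^2-1).
\]
The first term is bounded in $L^2$. The second is non-negative and, as $\Pi_n$ is $\cG$-measurable, has mean at most $c\,\Exp[\Pi_n^2-1]$. By \eqref{eq:Pi}, this is finite and tends to $0$. Hence $(U_n^2)$ is uniformly integrable.
\end{proof}

\end{document}
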